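\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Heis}{\mathbf{H}^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\kB}{\mathfrak B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

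\begin{document}

\title[A short proof for PAM on Heisenberg groups]
{A short proof of pathwise well-posedness for the\\
parabolic Anderson model on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of existence and uniqueness for the pathwise (Young)
parabolic Anderson model on $\Heis$, a result of Baudoin, Chen, Huang, Ouyang,
Tindel and Wang. One identity for the heat semigroup replaces Fourier analysis
and paraproducts, and the fixed point argument is reduced to one estimate in a
weighted Lebesgue space. For the Gaussian noise with covariance
$|t-s|^{-\zeta}(-\Delta)^{-2\alpha}$, the proof applies when
$\frac{n+\zeta}{2}<\alpha<\frac{n+1}{2}$. This is the upper half of the interval
stated by those authors. On the lower half their statement is false: we prove
that, almost surely, there is no nonzero Young solution. The discrepancy comes
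from a factor $2$ in a Besov index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic Anderson model on the Heisenberg group $\Heis$ was solved in the
It\^o sense in \cite{BOTW}, and in the pathwise sense in \cite{BCHOTW}. Both
papers belong to a program, surveyed in \cite{Ti}, which asks how the exponents
of the model depend on the geometry of the space.

The pathwise theory of \cite{BCHOTW} requires long preparations. It uses the
projective Fourier transform, Gevrey classes on the dual of $\Heis$, a weighted
Bernstein lemma, and paraproducts based on the frequency localization of
\cite{BG}. Our purpose is to solve the equation with Gaussian heat kernel bounds
and Young's classical integral alone. We also determine for which exponents the
result is true. We first fix the geometric setting.

\subsection{Background on Heisenberg groups}
The group $\Heis$ is $\R^n\times\R^n\times\R$ with the law
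\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+2(x'\cdot y-x\cdot y')\big).
\]
Its identity is $e$, and Lebesgue measure is invariant on both sides. The
horizontal vector fields and the sub-Laplacian are
\[
X_j=\partial_{x_j}+2y_j\partial_z,\quad
X_{n+j}=\partial_{y_j}-2x_j\partial_z\quad(1\le j\le n),
\qquad \Delta=\sum_{i=1}^{2n}X_i^2 .
\]
We write $|q|$ for the Carnot--Carath\'eodory distance from $e$ to $q$, and
$|q|_*=(1+|q|^2)^{1/2}$. A ball of radius $R$ has volume $cR^{2n+2}$.

The semigroup $P_t=e^{t\Delta/2}$ is given by $P_tf=f\star p_t$, where
$f\star K(q)=\int f(qg^{-1})K(g)\,dg$. The kernel $p_t$ is a smooth probability
density with $p_t(q^{-1})=p_t(q)$ and $p_t(e)=ct^{-(n+1)}$. For each $k\ge0$ it
satisfies the Gaussian bound \cite[Theorem IV.4.2]{VSC}
\begin{equation}\label{eq:gauss}
|X_{i_1}\cdots X_{i_k}p_t(q)|\le C_k\,t^{-(n+1)-k/2}\,e^{-c|q|^2/t}.
\end{equation}

\subsection{Main results}
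We study the equation
\begin{equation}\label{eq:pam}
\partial_tu=\tfrac12\Delta u+u\,\partial_tW
\qquad\text{on } [0,T]\times\Heis,
\end{equation}
in mild form and with a Young integral in time. Here $W$ is a
$\vartheta$-H\"older path of distributions of regularity $-\gamma$. Theorem
\ref{thm:det} gives existence and uniqueness under the condition
$\vartheta>\frac{1+\gamma}{2}$ of \cite[Theorem 4.7]{BCHOTW}.

The main example is the centered Gaussian process $W=V$ with covariance
\begin{equation}\label{eq:cov}
\bE\big[V_t(\varphi)V_s(\psi)\big]
=\big\langle\varphi,(-\Delta)^{-2\alpha}\psi\big\rangle
\int_0^t\!\!\int_0^s\Gamma(r-r')\,dr\,dr' ,
\end{equation}
where $\Gamma$ is a covariance function with $0\le\Gamma(t)\le C|t|^{-\zeta}$,
and $\zeta\in(0,1)$. The main result of \cite{BCHOTW}, obtained there by
combining Theorems 4.7 and 4.16, asserts well-posedness for
\begin{equation}\label{eq:stated}
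\frac{n+1}{2}-(1-\zeta)<\alpha<\frac{n+1}{2}.
\end{equation}
\emph{We do not prove this on the whole interval \eqref{eq:stated}, because it
is false on half of it.} Theorem~\ref{thm:gauss} establishes well-posedness for
\begin{equation}\label{eq:true}
\frac{n+\zeta}{2}=\frac{n+1}{2}-\frac{1-\zeta}{2}<\alpha<\frac{n+1}{2}.
\end{equation}
For $\Gamma(t)=|t|^{-\zeta}$ and every other $\alpha$ in \eqref{eq:stated},
Theorem \ref{thm:sharp} shows that almost surely no nonzero Young solution
exists. The two theorems thus decide every case of \eqref{eq:stated}.

The proof of well-posedness rests on two observations. First, differentiating
$r\mapsto P_{\tau-r}(P_rf\,P_r\xi)$ expresses $P_\tau(f\xi)$ as an absolutely
convergent integral, which defines and bounds the product of a function $f$ and
a distribution $\xi$. Second, a bound on $v_t-P_{t-s}v_s$ in a weighted $L^p$
space implies all the required regularity of $v$, in space and in time. The Young
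convolution therefore has to be estimated only once, and in a norm without
derivatives. Some comments on earlier work are in order.

\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=\textbf{(\roman*)}]
\setlength\itemsep{.05in}

\item The gap between \eqref{eq:stated} and \eqref{eq:true} has a simple cause.
The $k$-th block of \cite{BCHOTW} lives where $-\Delta\asymp2^k$, so one unit of
the Besov index there equals two derivatives. The noise is measured in that unit
in \cite[Theorem 4.16]{BCHOTW}, whereas the smoothing rate
$t^{-(\kappa'-\kappa)/2}$ in \cite[Proposition 3.8]{BCHOTW} is correct when one
unit equals one derivative. Our indices always count derivatives.
Section~\ref{sec:compare} recovers each of \cite[Theorems 4.7 and 4.16]{BCHOTW},
in the original spaces, with the unit for which it is valid.

\item Condition \eqref{eq:true} agrees with the known thresholds. On $\R^d$, the
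Feynman--Kac solution of \cite[Section 4]{HHNT} is constructed when
$(1+|x|^{2-2\zeta})^{-1}$ is integrable for the spectral measure of the noise.
For the density $(1+|x|^2)^{-2\alpha}$ this reads
$\alpha>\frac d4-\frac{1-\zeta}2$, which is our lower bound when $d=2n+2$.
Condition \eqref{eq:true} also implies the It\^o condition $\alpha>\frac n2$ of
\cite{BOTW}.

\item Besov spaces defined by a heat semigroup are classical. They were applied
to singular equations in \cite{BB}, in a setting which covers sub-Riemannian
geometries, and more recently in \cite{CY}. These works multiply distributions
through paraproducts. The closest alternative to our proof would combine them
with the Besov-valued Riemann sum estimates of \cite[Section 5]{HHNT} or
\cite{BCHOTW}. Our two observations replace these two ingredients.

\item Several ideas are borrowed. The interpolation along the semigroup is the
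basic computation of Bakry--\'Emery theory \cite{BGL}, and products are
controlled by semigroup commutators in \cite{OW}. Young convolutions go back to
\cite{GLT}, and the increments $v_t-P_{t-s}v_s$ are central in \cite{GT}. Time
dependent weights are used as in \cite{HPP,HL,HHNT}. The proof of nonexistence
adapts the idea of true roughness \cite{FS}.
\end{enumerate}

Section \ref{sec:besov} introduces the spaces and the product, and Section
\ref{sec:solve} solves the equation. These two sections contain the whole proof
of well-posedness. Section \ref{sec:sharp} proves that \eqref{eq:true} is
optimal. Section~\ref{sec:compare} serves only to identify our norms with those
of \cite{BCHOTW}.

\medskip
\noindent\textbf{Notation.}
We fix $T>0$ and $p\in[1,\infty]$. In all estimates, times range over a bounded
interval. The constant in $a\lesssim a'$ may depend on this interval, on $n$ and
on the exponents. We write $[\,\cdot\,]_\theta$ for a H\"older seminorm in time.
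Statements of \cite{BCHOTW} are numbered as in its arXiv version of January
2025.

\section{Weighted Besov spaces and the heat flow}\label{sec:besov}

This section defines regularity through the heat semigroup and constructs the
product in \eqref{eq:pam}.

\subsection{Basic definitions}
A \emph{weight} is a function $w>0$ whose logarithm is Lipschitz for the
Carnot--Carath\'eodory distance. An example is $\rho_b(q)=|q|_*^{-b}$ with
$b>0$. We set $\|f\|_w=\|f\|_{L^p_w}=\|wf\|_{L^p}$. The constants in this section
depend on $w$ only through the Lipschitz constant of $\log w$.

\begin{lemma}\label{lem:heat}
For $t,h>0$ and $p\le p'\le\infty$ we have
\begin{gather}
\|P_tf\|_w+t^{1/2}\|X_iP_tf\|_w+t^{1/2}\|P_tX_if\|_w+t\|\Delta P_tf\|_w
\lesssim\|f\|_w,\label{eq:h1}\\
\|(P_{t+h}-P_t)f\|_w\lesssim(1\wedge h/t)\,\|f\|_w,\label{eq:h2}\\
\|P_tf\|_{L^{p'}_w}\lesssim t^{-(n+1)(1/p-1/p')}\|f\|_{L^p_w}.\label{eq:h3}
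\end{gather}
\end{lemma}

\begin{proof}
Since $w(q)\le e^{C|g|}w(qg^{-1})$, we have
$w|f\star K|\le(w|f|)\star(e^{C|\cdot|}|K|)$. The four operators in
\eqref{eq:h1} have kernels $p_t$, $X_ip_t$, $g\mapsto-(X_ip_t)(g^{-1})$ and
$\Delta p_t$. Hence \eqref{eq:h1} and \eqref{eq:h3} follow from \eqref{eq:gauss}
and Young's convolution inequality. For \eqref{eq:h2}, use \eqref{eq:h1} and
$P_{t+h}-P_t=\frac12\int_t^{t+h}\Delta P_r\,dr$.
\end{proof}

\begin{definition}\label{def:spaces}
Let $\kappa,\gamma\in(0,2)$. The Banach spaces $\cb^\kappa_w$ of functions and
$\cac^{-\gamma}_b$ of tempered distributions are defined by the norms
\[
\|f\|_{\kappa,w}=\|f\|_w+\sup_{0<r\le1}r^{1-\kappa/2}\|\Delta P_rf\|_w,
\qquad
\|\xi\|_{-\gamma,b}=\sup_{0<r\le1}r^{\gamma/2}\|\rho_bP_r\xi\|_{L^\infty}.
\]
\end{definition}

By \eqref{eq:h1}, any larger finite range for $r$ gives equivalent norms. We
record three consequences of the definition.

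\begin{lemma}\label{lem:basic}
If $\|f\|_{\kappa,w}\le1$, then
\begin{equation}\label{eq:b1}
\|P_hf-f\|_w\lesssim h^{\kappa/2}
\qquad\text{and}\qquad
\|X_iP_rf\|_w\lesssim r^{\kappa/4-1/2}.
\end{equation}
Moreover, if $\kappa\le2m<2$, then
\begin{equation}\label{eq:interp}
\|f\|_{2m,w}\lesssim1\ \text{ and }\ \|f\|_w\lesssim h^m
\quad\Longrightarrow\quad
\|f\|_{\kappa,w}\lesssim h^{m-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $f=P_hf-\frac12\int_0^hP_a\Delta f\,da$. Applying
the same identity to $P_rf$ and using \eqref{eq:h1}, we get
$\|X_iP_rf\|_w\lesssim h^{-1/2}+h^{1/2}r^{\kappa/2-1}$. The choice
$h=r^{1-\kappa/2}$ gives the second bound. Under the assumptions of
\eqref{eq:interp} we have
$r\|\Delta P_rf\|_w\lesssim(r\wedge h)^m\le r^{\kappa/2}h^{m-\kappa/2}$.
\end{proof}

\subsection{Products}
In the mild equation a product $f\xi$ occurs only through $P_\tau(f\xi)$ with
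$\tau>0$. We construct this function directly.

\begin{proposition}\label{prop:product}
Let $0<\gamma<\kappa<2$, $f\in\cb^\kappa_w$ and $\xi\in\cac^{-\gamma}_b$. For
$\tau>0$ the limit
\begin{equation}\label{eq:defprod}
P_\tau(f\xi):=\lim_{\ep\to0}P_{\tau-\ep}(P_\ep f\,P_\ep\xi)
\end{equation}
exists in $L^p_{w\rho_b}$, and $P_hP_\tau(f\xi)=P_{\tau+h}(f\xi)$. If
$\|f\|_{\kappa,w}\le1$ and $\|\xi\|_{-\gamma,b}\le1$, then
\begin{gather}
\|P_\tau(f\xi)-fP_\tau\xi\|_{w\rho_b}\lesssim\tau^{\kappa/4-\gamma/2},
\label{eq:comm}\\
\|P_\tau(f\xi)\|_{w\rho_b}\lesssim\tau^{-\gamma/2},\qquad
\|(P_{\tau+h}-P_\tau)(f\xi)\|_{w\rho_b}\lesssim(1\wedge h/\tau)\,\tau^{-\gamma/2}.
\label{eq:prod}
\end{gather}
\end{proposition}

\begin{proof}
Put $f_r=P_rf$ and $\xi_r=P_r\xi$. For $r>0$ these functions are smooth, and
they grow at most exponentially together with their horizontal derivatives. By
\eqref{eq:gauss} we may therefore differentiate under the integral sign, and
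Leibniz's rule gives
\[
-\frac{d}{dr}P_{\tau-r}(f_r\xi_r)=P_{\tau-r}\sum_iX_if_r\,X_i\xi_r
=P_{\tau-r}\Big(\sum_iX_i(\xi_rX_if_r)-\xi_r\Delta f_r\Big).
\]
Consequently
\begin{equation}\label{eq:identity}
P_{\tau-\ep}(f_\ep\xi_\ep)=f_\tau\xi_\tau
+\int_\ep^\tau P_{\tau-r}\Big(\sum_iX_i(\xi_rX_if_r)-\xi_r\Delta f_r\Big)dr .
\end{equation}
By \eqref{eq:h1} and \eqref{eq:b1}, the norm of the integrand in
$L^p_{w\rho_b}$ is at most a constant times
\[
r^{-\gamma/2}\big((\tau-r)^{-1/2}r^{\kappa/4-1/2}+r^{\kappa/2-1}\big).
\]
As $\gamma<\kappa<2$, this function is integrable on $(0,\tau)$, with integral
$\lesssim\tau^{\kappa/4-\gamma/2}$. Thus the limit \eqref{eq:defprod} exists,
and the semigroup relation passes to the limit. Since
$\|(f_\tau-f)\xi_\tau\|_{w\rho_b}\lesssim\tau^{(\kappa-\gamma)/2}$, we obtain
\eqref{eq:comm}, and hence the first bound in \eqref{eq:prod}. For the second,
apply \eqref{eq:h2} with $t=\tau/2$ to the function $P_{\tau/2}(f\xi)$.
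\end{proof}

The limit \eqref{eq:defprod} is bilinear and does not depend on the exponents or
on the weights. For Schwartz functions it is $P_\tau$ applied to the pointwise
product.

\section{Existence and uniqueness of pathwise solutions}\label{sec:solve}

We first solve \eqref{eq:pam} for a deterministic path $W$. We then check that
the Gaussian noise $V$ has the required regularity.

\subsection{Spaces of paths}
Fix $\eta\in(0,1)$, $\nu\ge0$ and $\nu'>0$. For $\lambda\ge1$ consider the
weights
\[
w_t(q)=\exp\big(-(\nu+\nu't)|q|_*^\eta-\lambda t\big),\qquad t\in[0,T],
\]
which decrease with $t$. The factor $e^{-\lambda t}$ only replaces norms by
equivalent ones; it will make the solution map a contraction on all of $[0,T]$.
It does not affect the Lipschitz constant of $\log w_t$, so \emph{the constants
in this section do not depend on $\lambda$}.

\begin{definition}\label{def:paths}
Let $\theta\in(0,1)$ and $\kappa\in(0,2)$. We denote by $\ce^{\theta,\kappa}$
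the Banach space of paths $u$ with finite norm
\[
\|u\|_{\ce}=\sup_{0\le t\le T}\|u_t\|_{\kappa,w_t}
+\sup_{0<s<t\le T}\Big(\frac{s}{t-s}\Big)^{\theta}\|u_t-u_s\|_{\kappa,w_t}.
\]
Its subspace $\cd^{\theta,\kappa}$ consists of the paths with
$\|u_t-u_s\|_{\kappa,w_t}\le C_u(t-s)^\theta$ for $0\le s<t\le T$.
\end{definition}

The class $\cd^{\theta,\kappa}$ corresponds to \cite[Definition 4.1]{BCHOTW},
where $\nu'=b$. The larger class has the advantage that, by \eqref{eq:h1} and
\eqref{eq:h2}, it contains $t\mapsto P_tu_0$ for every
$u_0\in\cb^\kappa_{w_0}$. The next lemma reduces membership in
$\cd^{\theta,\kappa}$ to a bound in a Lebesgue space.

\begin{lemma}\label{lem:reg}
Let $m=\theta+\kappa/2<1$. Suppose that $v_0=0$ and
$\|v_t-P_{t-s}v_s\|_{w_t}\le(t-s)^m$ for $0\le s<t\le T$. Then
$\|v_t-v_s\|_{\kappa,w_t}\lesssim(t-s)^\theta$. In particular
$\|v\|_\ce\lesssim1$.
\end{lemma}

\begin{proof}
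Fix $t$ and $r\in(0,1]$, and let $t_k=(t-(2^k-1)r)_+$ for $k\ge0$. Telescoping
gives
\[
P_rv_t=\sum_{k:\,t_k>0}P_{2^kr}\big(v_{t_k}-P_{t_k-t_{k+1}}v_{t_{k+1}}\big).
\]
Since $t_k-t_{k+1}\le2^kr$ and $w_t\le w_{t_k}$, the bound \eqref{eq:h1} yields
\[
\|\Delta P_rv_t\|_{w_t}\lesssim\sum_{k\ge0}(2^kr)^{m-1}\lesssim r^{m-1}.
\]
We also have $\|v_t\|_{w_t}\le t^m$, so $\|v_t\|_{2m,w_t}\lesssim1$ for all $t$.
By \eqref{eq:b1} it follows that
\[
\|v_t-v_s\|_{w_t}\le(t-s)^m+\|P_{t-s}v_s-v_s\|_{w_s}\lesssim(t-s)^m .
\]
Now apply \eqref{eq:interp} to $v_t-v_s$, with $h=t-s$.
\end{proof}

\subsection{Solving the mild equation}
Let $W\in C^\vartheta([0,T];\cac^{-\gamma}_b)$, with $\vartheta\in(0,1)$ and
$\gamma\in(0,2)$. Our notion of solution follows
\cite[Definition 4.2 and Remark 4.4]{BCHOTW}.

\begin{definition}\label{def:solution}
A pair $(\theta,\kappa)$ is \emph{admissible} if $1-\vartheta<\theta<1$ and
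$\gamma<\kappa<2$. For such a pair and $u\in\ce^{\theta,\kappa}$ we set
\begin{equation}\label{eq:riemann}
I_{st}(u)=\lim_{|\pi|\to0}\sum_{[r,r']\in\pi}P_{t-r}\big(u_r(W_{r'}-W_r)\big),
\end{equation}
where $\pi$ runs over the partitions of $[s,t]$ and the limit is in $L^p_{w_t}$.
We call $u$ a \emph{Young solution} of \eqref{eq:pam} if
$u_t=P_tu_0+I_{0t}(u)$ for all $t\in[0,T]$.
\end{definition}

We use Young's theorem \cite{Yo} in the following form (see
\cite[Chapter 4]{FH}). Let $E,F$ be Banach spaces and $J$ a compact interval of
length $\ell$. Let $W:J\to E$ be $\vartheta$-H\"older and
$A:J\to\mathcal L(E,F)$ be $\theta$-H\"older, with $\theta+\vartheta>1$. Then
every partition $\pi$ of $J$ satisfies
\begin{equation}\label{eq:young}
\Big\|\sum_{[r,r']\in\pi}A_r(W_{r'}-W_r)\Big\|_F
\le C_{\theta+\vartheta}\Big(\sup_J\|A\|+\ell^\theta[A]_\theta\Big)
[W]_\vartheta\,\ell^\vartheta,
\end{equation}
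and these sums converge as $|\pi|\to0$. Here is the only estimate on $I_{st}$
needed to solve the equation.

\begin{proposition}\label{prop:young}
Let $(\theta,\kappa)$ be admissible, and suppose that
\[
0<m\le\mu:=\vartheta-\frac\gamma2-\frac b\eta .
\]
Then the limit \eqref{eq:riemann} exists for every $u\in\ce^{\theta,\kappa}$,
and
\begin{equation}\label{eq:main}
\|I_{st}(u)\|_{w_t}\lesssim\lambda^{m-\mu}(t-s)^m\,[W]_\vartheta\|u\|_\ce,
\qquad
I_{st}(u)=I_{0t}(u)-P_{t-s}I_{0s}(u).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $[W]_\vartheta=\|u\|_\ce=1$. Put $M=\lambda^{m-\mu}$.

\smallskip\noindent
\emph{Step 1: The integrand.} For $s\le r<t$ define
$A_r:\cac^{-\gamma}_b\to L^p_{w_t}$ by $A_r\xi=P_{t-r}(u_r\xi)$. Using twice
that $e^{-x}\lesssim x^{-a}$ for fixed $a\ge0$, we get
\[
\frac{w_t}{w_r\rho_b}=|q|_*^b\,e^{-\nu'(t-r)|q|_*^\eta}\,e^{-\lambda(t-r)}
\lesssim M(t-r)^{m-\mu-b/\eta}.
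\]
For $r<r'<t$ we also have
\[
(A_{r'}-A_r)\xi=P_{t-r'}\big((u_{r'}-u_r)\xi\big)-(P_{t-r}-P_{t-r'})(u_r\xi).
\]
Hence \eqref{eq:prod} gives
\begin{equation}\label{eq:A}
\|A_r\|\lesssim M(t-r)^{m-\vartheta},\qquad
\|A_{r'}-A_r\|\lesssim M(t-r')^{m-\vartheta}
\Big(\frac{r'-r}{r\wedge(t-r')}\Big)^{\theta}.
\end{equation}

\smallskip\noindent
\emph{Step 2: Summation.} Cut $(s,t)$ at the points $s+2^{-k}(t-s)$ and
$t-2^{-k}(t-s)$, $k\ge1$. Each resulting interval $J$, of length $\ell$, lies at
distance at least $\ell$ from both $s$ and $t$. As $m<\vartheta$, \eqref{eq:A}
shows that $\sup\|A\|+\ell^\theta[A]_\theta\lesssim M\ell^{m-\vartheta}$ on $J$.

Split the increments of $W$ in \eqref{eq:riemann} at the cut points. The sum
becomes $\sum_JS_\pi(J)$, where $S_\pi(J)$ is a Riemann sum on $J$, except that
in its first term $A$ may be evaluated to the left of $J$. By \eqref{eq:A}, this
exception changes the sum by $O(M\ell^{m-\vartheta}(\ell\wedge|\pi|)^\vartheta)$.
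Young's theorem therefore shows that $S_\pi(J)$ converges as $|\pi|\to0$, and
that $\|S_\pi(J)\|_{w_t}\lesssim M\ell^m$ uniformly in $\pi$. Since
$\sum_J\ell^m\lesssim(t-s)^m$, dominated convergence gives the limit and its
bound. The identity in \eqref{eq:main} follows by taking partitions of $[0,t]$
which contain $s$.
\end{proof}

We can now state the assumption on the noise and solve the equation.

\begin{hypothesis}\label{hyp}
We have $W\in C^\vartheta([0,T];\cac^{-\gamma}_b)$, where
$\vartheta,\gamma\in(0,1)$, $\vartheta>\frac{1+\gamma}{2}$ and
$0<b<\eta(2\vartheta-1-\gamma)$.
\end{hypothesis}

The last inequality says that $1-\vartheta+\gamma/2<\mu$. It thus guarantees
that there are admissible pairs with $\theta+\kappa/2<\mu$.

\begin{theorem}\label{thm:det}
Assume Hypothesis \ref{hyp}, and let $(\theta,\kappa)$ be admissible with
$\theta+\kappa/2<\mu$. For each $u_0\in\cb^\kappa_{w_0}$, equation
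\eqref{eq:pam} has a unique Young solution $u\in\ce^{\theta,\kappa}$, which
depends continuously on $(u_0,W)$. Moreover,
\begin{equation}\label{eq:better}
u-P_\cdot u_0\in\cd^{\theta',\kappa'}
\quad\text{whenever }\theta',\kappa'>0\text{ and }\theta'+\kappa'/2\le\mu .
\end{equation}
In particular $u\in\cd^{\theta,\kappa}$ if and only if
$P_\cdot u_0\in\cd^{\theta,\kappa}$, and this holds for
$u_0\in\cb^{\kappa+2\theta}_{w_0}$.
\end{theorem}

\begin{proof}
Set $(\ci u)_t=I_{0t}(u)$ and $m=\theta+\kappa/2$. Proposition \ref{prop:young}
and Lemma \ref{lem:reg} give
\[
\|\ci u\|_\ce\le C\lambda^{m-\mu}[W]_\vartheta\|u\|_\ce .
\]
Since $m<\mu$, the operator $\ci$ has norm at most $\frac12$ for large
$\lambda$. Hence $u=(\Id-\ci)^{-1}P_\cdot u_0$ is the unique solution. It is
continuous in the data because $W\mapsto\ci$ is linear and bounded. The same two
results, used with $m=\theta'+\kappa'/2$, give \eqref{eq:better}. The last claim
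follows from \eqref{eq:b1} and \eqref{eq:interp} applied to $P_tu_0-P_su_0$.
\end{proof}

\begin{remark}
Three provisos in Theorem \ref{thm:det} are absent from the statement of
\cite[Theorem~4.7]{BCHOTW}. Two of them are used in its proof, which takes
$\theta=1-\vartheta+\epsilon$ and $\kappa=\gamma+2\epsilon$ with $\epsilon$
small, and needs our bound on $b$ (see Step 5 of \cite[Lemma 4.6]{BCHOTW}).
Existence does require an upper bound on $\theta+\kappa/2$, by Proposition
\ref{prop:rough} below. Uniqueness holds for every admissible pair, since the
spaces are nested. The third proviso, $P_\cdot u_0\in\cd^{\theta,\kappa}$, is
necessary for $u\in\cd^{\theta,\kappa}$ even when $W=0$.
\end{remark}

\begin{remark}
If $p=\infty$, then $u$ is continuous on $[0,T]\times\Heis$ by \eqref{eq:b1} and
\eqref{eq:better}. If $p<\infty$, it is continuous for $t>0$. Indeed, for $s>0$
we have $u_s\in\cb^{\kappa+2\theta}_{w_s}$. By \eqref{eq:h3}, $u_s$ then lies in
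the space $\cb^\kappa_{w_s}$ built on $L^{p'}$, provided
$0\le(n+1)(\frac1p-\frac1{p'})\le\theta$. Restart the equation at time $s$; the
series $\sum_k\ci^kP_\cdot u_s$ is the same for $p$ and $p'$. Finitely many such
steps reach $p'=\infty$.
\end{remark}

\subsection{Application to Gaussian noises}
Let $V$ have covariance \eqref{eq:cov}, with $\alpha$ in the interval
\eqref{eq:stated}, and set
\[
H=1-\frac\zeta2,\qquad\gamma_0=n+1-2\alpha .
\]
Then \eqref{eq:stated} reads $0<\gamma_0<2(1-\zeta)$, while \eqref{eq:true}
reads $0<\gamma_0<1-\zeta$.

We have $(-\Delta)^{-2\alpha}=c\int_0^\infty\tau^{2\alpha-1}P_\tau\,d\tau$. The
variance of $V_t(\varphi)$ is thus at most
$C(\|\varphi\|_{L^1}^2+\|\varphi\|_{L^2}^2)$, and $V_t$ can be realized as a
random tempered distribution. Since $p_t(e)=ct^{-(n+1)}$, the integral
$\int_0^\infty\tau^{2\alpha-1}p_{\tau+r+r'}(e)\,d\tau$ is a multiple of
$(r+r')^{-\gamma_0}$. Hence, with $c>0$,
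\begin{equation}\label{eq:variance}
\bE\big[P_rV_t(q)\,P_{r'}V_s(q)\big]
=c\,(r+r')^{-\gamma_0}\int_0^t\!\!\int_0^s\Gamma(\tau-\tau')\,d\tau\,d\tau' .
\end{equation}

\begin{lemma}\label{lem:noise}
There is a version of $V$ which lies in $C^\vartheta([0,T];\cac^{-\gamma}_b)$
for all $\vartheta\in(0,H)$, $\gamma\in(\gamma_0,2)$ and $b>0$.
\end{lemma}

\begin{proof}
Let $a\ge1$. For $2^{1-k}\le r\le2^{2-k}$ write $P_r=P_{r-2^{-k}}P_{2^{-k}}$,
and apply \eqref{eq:h3} from $L^a$ to $L^\infty$. This gives
\[
\|\xi\|_{-\gamma,b}\lesssim\sum_{k\ge2}2^{-k(\frac\gamma2-\frac{n+1}a)}
\|\rho_bP_{2^{-k}}\xi\|_{L^a}.
\]
By \eqref{eq:variance}, the Gaussian variable $P_r(V_t-V_s)(q)$ has standard
deviation $\lesssim|t-s|^Hr^{-\gamma_0/2}$. Take $a$ so large that
$\rho_b\in L^a$ and $\frac{n+1}a<\frac{\gamma-\gamma_0}2$. Minkowski's
inequality and Fubini's theorem yield
\[
\big(\bE\|V_t-V_s\|_{-\gamma,b}^a\big)^{1/a}
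\lesssim|t-s|^H\sum_{k\ge2}2^{-k(\frac{\gamma-\gamma_0}2-\frac{n+1}a)}
\lesssim|t-s|^H .
\]
Kolmogorov's criterion applies once $\frac1a<H-\vartheta$. Since the spaces are
nested, countably many triples $(\vartheta,\gamma,b)$ suffice.
\end{proof}

Well-posedness for the Gaussian noise now follows.

\begin{theorem}\label{thm:gauss}
Let $\zeta\in(0,1)$ and $\frac{n+\zeta}2<\alpha<\frac{n+1}2$. Then there are
pairs $(\theta,\kappa)$ with
\[
\theta>1-H,\qquad\kappa>\gamma_0,\qquad\theta+\kappa/2<H-\gamma_0/2 .
\]
Almost surely, for every such pair and every $u_0\in\cb^\kappa_{w_0}$, equation
\eqref{eq:pam} with $W=V$ has a unique Young solution
$u\in\ce^{\theta,\kappa}$, and $u-P_\cdot u_0\in\cd^{\theta,\kappa}$.
\end{theorem}

\begin{proof}
Such pairs exist because $\gamma_0<1-\zeta=2H-1$. Choose $(\vartheta,\gamma,b)$
in Lemma \ref{lem:noise} close enough to $(H,\gamma_0,0)$. Then Hypothesis
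\ref{hyp} holds, $(\theta,\kappa)$ is admissible and $\theta+\kappa/2<\mu$, so
Theorem \ref{thm:det} applies.
\end{proof}

\section{Optimality of the condition on the noise}\label{sec:sharp}

In this section $W=V$, $\Gamma(t)=|t|^{-\zeta}$, and $\alpha$ satisfies
\eqref{eq:stated}. In particular $H-\gamma_0/2>0$. We show that the regularity
of a nonzero solution is limited by $\theta+\kappa/2\le H-\gamma_0/2$, and that
outside \eqref{eq:true} no admissible pair obeys this limit.

We shall use the following fact. If the variables $Z_k$ all have the same
nondegenerate Gaussian law, then
\begin{equation}\label{eq:nozero}
\bP(Z_k\to0)=0 .
\end{equation}
Indeed, by Fatou's lemma this probability is at most $\bP(|Z_1|<a)$ for each
$a>0$.

\begin{proposition}\label{prop:rough}
Almost surely the following holds, for all $p$ and all weights $w_t$ as above.
If $\theta\in(1-H,1)$, $\kappa\in(\gamma_0,2)$ and
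$\theta+\kappa/2>H-\gamma_0/2$, then every Young solution in
$\ce^{\theta,\kappa}$ is identically zero.
\end{proposition}

\begin{proof}
Let $u$ be such a solution. We estimate a second difference of $u$ in two ways.

\smallskip\noindent
\emph{Step 1: Choice of scales.} Pick a rational $\delta>0$ such that
\[
c_1:=(1+\delta)(\theta-H)+\tfrac12(\kappa+\gamma_0)>0,
\]
and let $\delta'=\min(\theta,\delta,\kappa/4)$. Next pick
$\vartheta\in(1-\theta,H)$, $\gamma\in(\gamma_0,\kappa)$ and $b>0$ such that
$\mu>0$ and
\[
c_2:=\delta'-(1+\delta)(H-\vartheta)-\tfrac12(\gamma-\gamma_0)>0 .
\]
The sums in \eqref{eq:riemann} do not depend on these choices. They converge by
Lemma \ref{lem:noise} and Proposition \ref{prop:young}, and
$I_{st}(u)=u_t-P_{t-s}u_s$.

Fix a rational $s\in(0,T)$. For large $k$ set $\ep=2^{-k}$, $h=\ep^{1+\delta}$,
$t_j=s+jh$, and
\[
Q=P_\ep-P_{2\ep},\qquad D=Q\big(I_{t_1t_2}(u)-I_{t_0t_1}(u)\big).
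\]
We use the weight $w=w_T\rho_b$. Constants may now depend on $s$, $u$ and the
sample of $V$, but not on $k$.

\smallskip\noindent
\emph{Step 2: Upper bound.} We have
$D=Q(u_{t_2}-u_{t_1})-P_hQ(u_{t_1}-u_{t_0})$. Thus \eqref{eq:b1} gives
\begin{equation}\label{eq:upper}
\|D\|_w\lesssim h^\theta\ep^{\kappa/2}.
\end{equation}

\smallskip\noindent
\emph{Step 3: Leading term.} For $j=1,2$ and $r\in[t_{j-1},t_j]$, define
$A_r:\cac^{-\gamma}_b\to L^p_w$ by
\[
A_r\xi=QP_{t_j-r}(u_r\xi)-u_sQ\xi .
\]
By \eqref{eq:comm} and \eqref{eq:prod},
\[
\|A_{t_j}\|\lesssim\ep^{-\gamma/2}(\ep^{\kappa/4}+h^\theta),\qquad
\|A_{r'}-A_r\|\lesssim\ep^{-\gamma/2}\big(|r'-r|^\theta+|r'-r|/\ep\big).
\]
Hence $\sup\|A\|+h^\theta[A]_\theta\lesssim\ep^{\delta'-\gamma/2}$. The Riemann
sums of $A$ against $V$ converge to
$QI_{t_{j-1}t_j}(u)-u_sQ(V_{t_j}-V_{t_{j-1}})$. Therefore \eqref{eq:young}
yields
\begin{equation}\label{eq:leading}
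\big\|D-u_s\,Q(V_{t_2}-2V_{t_1}+V_{t_0})\big\|_w
\lesssim h^\vartheta\ep^{\delta'-\gamma/2}.
\end{equation}

\smallskip\noindent
\emph{Step 4: Conclusion.} Let
$Z_k=h^{-H}\ep^{\gamma_0/2}Q(V_{t_2}-2V_{t_1}+V_{t_0})$. Combining
\eqref{eq:upper} and \eqref{eq:leading}, we get
$\|u_sZ_k\|_w\lesssim2^{-kc_1}+2^{-kc_2}$. This is summable in $k$, so
$u_s(q)Z_k(q)\to0$ for almost every $q$.

On the other hand, the double integral in \eqref{eq:variance} is a multiple of
the covariance of a fractional Brownian motion with Hurst index $H$. Thus
$Z_k(q)$ is a centered Gaussian variable with variance
\[
c\,(4-2^{2H})\,(2^{-\gamma_0}-2\cdot3^{-\gamma_0}+4^{-\gamma_0}).
\]
This number does not depend on $k$ or $q$, and it is positive since $H<1$ and
$x\mapsto x^{-\gamma_0}$ is strictly convex. By \eqref{eq:nozero} and Fubini's
theorem, almost surely $Z_k(q)\not\to0$ for almost every $q$. The exceptional
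event depends only on the rationals $s$ and $\delta$.

Outside one null event we thus have $u_s=0$ for all rational $s\in(0,T)$, and
by continuity for all $s\in(0,T]$. Finally $P_tu_0=-I_{0t}(u)\to0$ as $t\to0$,
so $u_0=0$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Gamma(t)=|t|^{-\zeta}$ and
$\frac{n+1}2-(1-\zeta)<\alpha\le\frac{n+\zeta}2$. Almost surely the following
holds, for all $p$ and all weights $w_t$. If
$V\in C^\vartheta([0,T];\cac^{-\gamma}_b)$ and $(\theta,\kappa)$ is admissible,
then \eqref{eq:pam} has no Young solution in $\ce^{\theta,\kappa}$ with
$u_0\ne0$.
\end{theorem}

\begin{proof}
By \eqref{eq:variance} and \eqref{eq:nozero}, almost surely neither
$2^{kH}P_1V_{2^{-k}}(e)$ nor $2^{-k\gamma_0/2}P_{2^{-k}}V_T(e)$ tends to $0$. As
$V_0=0$, this forces $\vartheta\le H$ and $\gamma\ge\gamma_0$. An admissible
pair therefore has $\theta>1-H$ and $\kappa>\gamma_0$. The assumption
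$\alpha\le\frac{n+\zeta}2$ means that $\gamma_0\ge2H-1$, whence
\[
\theta+\kappa/2>1-H+\gamma_0/2\ge H-\gamma_0/2 .
\]
We conclude by Proposition \ref{prop:rough}.
\end{proof}

This theorem concerns Young solutions. It makes no claim about renormalized or
Skorohod versions of the equation.

\section{Comparison with the Fourier definition of Besov spaces}
\label{sec:compare}

It remains to check that our results, positive and negative, apply to the spaces
of \cite{BCHOTW}. We use only the definitions of that paper.

\subsection{Equivalence of norms}
Consider the commuting self-adjoint operators
$\Lambda_j=\frac12(-X_j^2-X_{n+j}^2)^{1/2}$, and let
$\Lambda=(\Lambda_1,\dots,\Lambda_n)$. Then $\Delta=-4|\Lambda|^2$ and
$P_r=e^{-2r|\Lambda|^2}$. In the notation of \cite{BCHOTW}, $\Lambda_j^2$
multiplies $\hat f(m,\ell,\lambda)$ by $|\lambda|(2m_j+1)$.

Fix a Gevrey order $s\in(1,1/\eta)$ as in \cite{BCHOTW}. Let $\cg$ be the class
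of compactly supported functions on $\R^n$ which are Gevrey of order $s$ and
even in each variable. The blocks of \cite[Section 3.1]{BCHOTW} are
\[
\sigma_{-1}=\tilde\psi(\Lambda),\qquad
\sigma_k=\psi(2^{-k/2}\Lambda)\quad(k\ge0),\qquad\sum_{k\ge-1}\sigma_k=\Id .
\]
Here $\tilde\psi,\psi\in\cg$ are the cutoffs of that paper evaluated at
$(x_1^2,\dots,x_n^2)$, and $\psi$ vanishes near $0$. The space
$\kB^{a,w}_{p,\beta}$ is the completion of the Schwartz class for the norm
$\|(2^{ak}\|\sigma_kf\|_w)_k\|_{\ell^\beta}$. Below $w$ is $w_t$, $\rho_b$ or
their product, with $\rho_b=|q|_*^{-b}$ as in \cite[Definition 3.9]{BCHOTW}. In
each case $w(q)\le Ce^{C|g|^\eta}w(qg^{-1})$.

The following lemma is proved by the wave equation method of \cite{CGT}.

\begin{lemma}\label{lem:mult}
For $G\in\cg$, the operators $G(\ep\Lambda)$, $0<\ep\le1$, are uniformly bounded
on $L^p_w$.
\end{lemma}

\begin{proof}
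The function $e^{2|x|^2}G(x)$ lies in $\cg$. It is therefore the Fourier
transform of a function $F$, even in each variable, with
$|F(y)|\lesssim e^{-c|y|^{1/s}}$. Hence $G(\Lambda)f=f\star K$, where
\[
K=\int_{\R^n}F(y)\prod_{j=1}^n\cos(y_j\Lambda_j)\,p_1\,dy .
\]
The operator $\cos(y_j\Lambda_j)$ is a contraction of $L^2$, and it enlarges
supports by a distance at most $|y_j|$. This is the finite propagation speed of
sub-Laplacians \cite{Me,Si}, applied on the cosets of the copy of
$\mathbf H^1$ generated by $X_j$ and $X_{n+j}$. Split the integral at
$\sum_j|y_j|=R$, and split $p_1$ at $|q|=R$. With \eqref{eq:gauss} we obtain
$\|K\mathbf 1_{\{|q|>2R\}}\|_{L^2}\lesssim e^{-cR^{1/s}}$. Since $\eta<1/s$ and
volumes grow polynomially, $\int|K(g)|e^{C|g|^\eta}dg<\infty$. The kernel of
$G(\ep\Lambda)$ is the $L^1$-normalized dilate of $K$ to scale $\ep$, for which
this integral is no larger. We conclude as in Lemma \ref{lem:heat}.
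\end{proof}

\begin{proposition}\label{prop:equiv}
For $\kappa,\gamma\in(0,2)$ and Schwartz functions $f$,
\[
\|f\|_{\kappa,w}\asymp\|f\|_{\kB^{\kappa/2,\,w}_{p,\infty}},
\qquad
\|f\|_{-\gamma,b}\asymp\|f\|_{\kB^{-\gamma/2,\,\rho_b}_{\infty,\infty}} .
\]
\end{proposition}

\begin{proof}
The functions $G_1=e^{2|x|^2}\psi$ and $G_2=-G_1/(4|x|^2)$ lie in $\cg$. For
$k\ge0$ and $r=2^{-k}$,
\[
\sigma_k=G_1(\sqrt r\Lambda)\,P_r=G_2(\sqrt r\Lambda)\,r\Delta P_r .
\]
Likewise $\sigma_{-1}=G_0(\Lambda)P_1$ with $G_0\in\cg$. By Lemma
\ref{lem:mult}, our norms dominate the block norms.

Conversely, take $\phi\in\cg$ equal to $1$ on the support of $\psi$ and to $0$
near the origin. Lemma~\ref{lem:mult} applied to $|x|^{\pm2}\phi$, together with
\eqref{eq:h1}, gives for $r\le1$
\[
\|\Delta P_r\sigma_kf\|_w\lesssim(2^k\wedge r^{-1})\|\sigma_kf\|_w,\qquad
\|P_r\sigma_kf\|_w\lesssim\big(1\wedge(2^kr)^{-1}\big)\|\sigma_kf\|_w .
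\]
For $k=-1$ the first bound uses a cutoff equal to $1$ on the support of
$\tilde\psi$, and the second is \eqref{eq:h1}. It remains to sum over $k$, using
\[
\sum_k(2^k\wedge r^{-1})\,2^{-k\kappa/2}\lesssim r^{\kappa/2-1},\qquad
\sum_k\big(1\wedge(2^kr)^{-1}\big)\,2^{k\gamma/2}\lesssim r^{-\gamma/2}.\qedhere
\]
\end{proof}

\subsection{Transfer of the results}
For every $\beta$, Proposition \ref{prop:equiv} embeds
$\kB^{\kappa/2,w}_{p,\beta}$ in $\cb^\kappa_w$, and
$\kB^{-\gamma/2,\rho_b}_{\infty,\beta}$ in $\cac^{-\gamma}_b$. The product of
\cite{BCHOTW} is the continuous extension of the pointwise product of Schwartz
functions, so it agrees with \eqref{eq:defprod}. A solution in the sense of
\cite{BCHOTW}, where the spatial index lies in $(0,1)$, is thus a Young solution
in our sense, with $\kappa\in(0,2)$. Hence uniqueness and Theorem
\ref{thm:sharp} apply to it.

For existence, \eqref{eq:better} and Lemma \ref{lem:noise} leave room in the
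spatial index, and this room absorbs any value of $\beta$. We only have to check
that $f=u_t-P_tu_0$ and $f=V_t$ are limits of Schwartz functions, for $w=w_t$
and $w=\rho_b$ respectively. After an arbitrarily small loss of regularity,
$P_{2r}f\to f$ as $r\to0$, by Lemma \ref{lem:basic} in the first case and by
\eqref{eq:h2} in the second. Now $P_r$ preserves the Schwartz class and maps
$L^p_w$ boundedly into our spaces. It therefore suffices to approximate $P_rf$
by test functions in $L^p_w$. This is always possible for $p<\infty$, and for
$p=\infty$ it is possible when $wP_rf$ vanishes at infinity. The noise has this
property since $b>0$ is arbitrary. So does $u_t-P_tu_0$, since each term in
\eqref{eq:riemann} is $o(1/w_t)$ at infinity.

Consequently Theorem \ref{thm:det} holds in the spaces of \cite{BCHOTW}, for all
$p$ and $\beta$, with spatial indices $\kappa/2$ and $-\gamma/2$. This is the
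corrected form of \cite[Theorem 4.7]{BCHOTW}. Finally, under \eqref{eq:stated}
we can choose $\gamma_0/2<a<1-\zeta$ and $\frac{1+a}2<\vartheta<H$. Lemma
\ref{lem:noise} then gives
$V\in C^\vartheta([0,T];\kB^{-a,\rho_b}_{\infty,\infty})$, which is
\cite[Theorem 4.16]{BCHOTW}. For a noise of index $-a$, however, the Young
condition is $\vartheta>\frac12+a$. Using it in place of
$\vartheta>\frac{1+a}2$ turns \eqref{eq:stated} into \eqref{eq:true}.

\end{document}
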